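\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{introthm}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\nabla}
\newcommand{\Hoch}{\overline{\operatorname{Hoch}}{}^{II}}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Res}{Res}

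\begin{document}

\title[A short proof of the Chern-Weil formula for curved modules]{A short proof of the Chern-Weil formula for perfect curved modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ be an essentially smooth curved algebra over a field of characteristic $0$. We give a short proof of Brown and Walker's formula for the Chern character of a perfect $\cA$-module in negative cyclic homology of the second kind. The proof consists of applying the Leibniz rule to one product of resolvents of the curvature and then taking a residue.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the Chern-Weil formula of Brown and Walker \cite{BW}. We begin by recalling what the formula says.

Classical Chern-Weil theory represents the Chern character of a vector bundle by the trace of the exponential of a curvature form. A matrix factorization also has a Chern character, defined categorically, and one would like to represent it in the same way. Let $k$ be a field of characteristic $0$, and let $\cA=(A,h)$ be an \emph{essentially smooth curved $k$-algebra}. This means that $A$ is a commutative $\Z$- or $\Z/2$-graded algebra, concentrated in even degrees and essentially smooth over $k$, and that $h\in A$ has degree $2$. A \emph{perfect right $\cA$-module} $\cP=(P,\delta_P)$ consists of a finitely generated projective graded $A$-module and a degree $1$ endomorphism with $\delta_P^2=-h$. Its Chern character $ch^{II}_{HN}(\cP)$ lies in the negative cyclic homology of the second kind of $\cA$, which is identified with twisted de Rham cohomology by the Hochschild-Kostant-Rosenberg (HKR) map
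$$
\epsilon:\HN_0^{II}(\cA)\xrightarrow{\ \cong\ } H_0(\Omega^\bullet_{A/k}[[u]],\,ud+dh).
$$

\begin{introthm}[{\cite[Theorem 5.7]{BW}; see Theorem \ref{main} below}]
Let $\cP=(P,\delta_P)$ be a perfect right $\cA$-module, let $\n$ be any connection on $P$, and set $R=u\n^2+[\n,\delta_P]$. Then
$$
\epsilon\bigl(ch^{II}_{HN}(\cP)\bigr)=\tr(\exp(-R)).
$$
\end{introthm}

The left side is defined indirectly. The identity of $P$ is a cycle in the negative cyclic complex of a category $\cQ$ of quasi-modules, and its class is carried to $\cA$ by the inverse of a Morita isomorphism. To compute the result, one extends $\epsilon$ to a chain map defined on all of $\cQ$. The difficulty of the theorem lies in proving that the extension is a chain map.

Brown and Walker proceed in two stages. Following Segal \cite{Seg}, who treated the case $u=0$, they first remove the differentials by a non-strict functor. For this they prove that such functors commute with Connes' operator $B$, and they compare the Chern characters before and after \cite[Sections 3.1 and 4.3]{BW}. They then define the extension on objects with zero differential as a sum over multi-indices. The chain map identity is proved in \cite[Appendix B]{BW}, in an auxiliary curved category, by reindexing this sum separately for composition, for $B$, and for the curvature term. Chung, Kim and Kim \cite{CKK} generalize the theorem to non-affine schemes. They keep the differentials and put the full curvature $R$ into the multi-index sum; see \eqref{expanded} below.

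We use the map of \cite{CKK}, but we never expand it. Let $z$ be an indeterminate, and put $G=(z+R)^{-1}$ and $a'=[\n,a]$. The map is
\begin{equation}\label{intro}
a_0[a_1|\cdots|a_n]\longmapsto \Res_{z=0}\ e^z\tr\bigl(a_0\,G\,a_1'\,G\cdots a_n'\,G\bigr).
\end{equation}
Applying the derivation $[u\n+\delta,-]$ to the product inside the trace produces the whole Hochschild differential at once. Two terms are left over, and they match $uB$ and $dh$ up to a factor of $-\partial/\partial z$, which integration by parts removes. The proof thus needs no multi-indices, no reindexing, no non-strict functors and no auxiliary category. Of the Chern character it uses only the definition.

\begin{rem}
The device of working with resolvents comes from index theory. The map \eqref{intro} is an algebraic form of the cocycle of Jaffe, Lesniewski and Osterwalder \cite{JLO}. Quillen \cite{Q1} derived the cocycle property of the latter from a Bianchi identity in an algebra of bar cochains, and G\"uneysu and Ludewig \cite{GL} extended his method to dg algebras. Resolvents replace exponentials in Quillen's work on character forms \cite{Q2} and in the cyclic cocycles of Higson \cite{Hig} and of Carey, Phillips, Rennie and Sukochev \cite{CPRS}. Our contribution is to carry this device over to curved modules. There the resolvent is a finite sum, and its derivative supplies both the curvature term of the Hochschild differential and the twist $dh$.
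\end{rem}

Section \ref{background} recalls the definitions needed to state the theorem. The proof is in Section \ref{mainsection}, and Section \ref{examples} contains two examples.

\medskip
\noindent{\bf Notational conventions:}
\begin{itemize}
\item The curved algebra $\cA=(A,h)$ is fixed throughout. Gradings are by $\Z$ or $\Z/2$ and are cohomological, with $H_q=H^{-q}$. Elements are homogeneous, and brackets are graded commutators. Our signs are those of \cite{BW}.
\item We write $\Omega=\Omega^\bullet_{A/k}$, graded so that the de Rham differential $d$ has degree $-1$. Since $\Omega^1_{A/k}$ is finitely generated, $\Omega^n_{A/k}=0$ for $n\gg0$.
\item The indeterminates $u$ and $z$ have degrees $2$ and $0$, and $\partial_z=\partial/\partial z$.
\item If an endomorphism $T_X$ is given for each object $X$, we drop the subscript when its position in a product determines it. For example, $[T,a]=T_Ya-(-1)^{|T||a|}aT_X$ for $a:X\to Y$.
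\end{itemize}

\section{Curved modules and the Chern character}\label{background}

\subsection{Perfect quasi-modules}
A \emph{perfect right quasi-module} over $\cA$ is a finitely generated projective graded $A$-module $X$ with an $A$-linear endomorphism $\delta_X$ of degree $1$. These form a curved dg category $\cQ$. Its morphisms are the $A$-linear maps, its differential is $[\delta,-]$, and the curvature element of $X$ is
$$
h_X=\delta_X^2+h.
$$
The perfect modules are the objects with $h_X=0$. We regard $\cA$ as the full subcategory of $\cQ$ on the object $(A,0)$, and we write $\iota:\cA\to\cQ$ for the inclusion.

\subsection{Mixed Hochschild complexes}
Let $\cC$ be $\cA$ or $\cQ$. As usual, $\cQ$ is replaced by an equivalent small category. A \emph{chain of length $n$} is a $k$-linear combination of symbols
$$
c=a_0[a_1|\cdots|a_n],\qquad a_i:X_{i+1}\to X_i,\quad X_{n+1}=X_0.
$$
These are multilinear in the $a_i$, and they are zero if $a_i$ is an identity map for some $i\ge1$. Put
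$$
e_i=|a_0|+\cdots+|a_i|-i.
$$
The degree of $c$ is $e_n$. The reduced Hochschild complex of the second kind, $\Hoch(\cC)$, is the product over $n\geq 0$ of the spaces of chains of length $n$. Its differential is $b=b_2+b_1+b_0$, where
\begin{align*}
b_2c&=(-1)^{e_0}a_0a_1[a_2|\cdots|a_n]+\sum_{i=1}^{n-1}(-1)^{e_i}a_0[a_1|\cdots|a_ia_{i+1}|\cdots|a_n]\\
&\qquad-(-1)^{(|a_n|-1)e_{n-1}}a_na_0[a_1|\cdots|a_{n-1}],\\
b_1c&=[\delta,a_0][a_1|\cdots|a_n]-\sum_{i=1}^n(-1)^{e_{i-1}}a_0[a_1|\cdots|\,[\delta,a_i]\,|\cdots|a_n],\\
b_0c&=\sum_{i=0}^n(-1)^{e_i}a_0[a_1|\cdots|a_i|h_{X_{i+1}}|a_{i+1}|\cdots|a_n],
\end{align*}
and $b_2c=0$ if $n=0$. Connes' operator is
$$
Bc=\sum_{l=0}^n(-1)^{p_lq_l}\id[a_l|\cdots|a_n|a_0|\cdots|a_{l-1}],\qquad
p_l=\sum_{i<l}(|a_i|-1),\quad q_l=\sum_{i\ge l}(|a_i|-1).
$$
The \emph{negative cyclic homology of the second kind}, $\HN^{II}_*(\cC)$, is the homology of $(\Hoch(\cC)[[u]],b+uB)$.

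\subsection{The HKR map and the Chern character}
Two published results give the theorem its meaning. First, the HKR map
$$
\epsilon(a_0[a_1|\cdots|a_n])=\frac{1}{n!}\,a_0\,da_1\cdots da_n
$$
induces an isomorphism $\HN_*^{II}(\cA)\cong H_*(\Omega[[u]],ud+dh)$ \cite[Proposition 3.14]{Ef}. Second, $\iota$ induces a quasi-isomorphism on Hochschild complexes of the second kind \cite[pp.~5319, 5326]{PP}, and hence an isomorphism $\iota_*:\HN^{II}_*(\cA)\to\HN^{II}_*(\cQ)$.

Let $\cP=(P,\delta_P)$ be a perfect module. Since $h_P=0$, the length $0$ chain $\id_P$ is killed by $b$ and $B$.

\begin{defn}
The \emph{Chern character} $ch^{II}_{HN}(\cP)\in\HN_0^{II}(\cA)$ is the unique class such that
\begin{equation}\label{chdef}
\iota_*\bigl(ch^{II}_{HN}(\cP)\bigr)=[\id_P]\quad\text{in }\HN_0^{II}(\cQ).
\end{equation}
\end{defn}

This is the definition in \cite[Section 4]{BW}. There one applies $\iota_*^{-1}$ to the image in $\HN_0^{II}(\cQ)$ of the Chern character of $\cP$ in the dg category of perfect modules. That character is natural in dg functors and sends $[k]\in K_0(k)$ to $1$. Applying naturality to the dg functor from $k$ that picks out $\cP$ shows that it is represented by $\id_P$.

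\section{The main theorem}\label{mainsection}

\subsection{Connections, curvature, and traces}
Set $S=\Omega[u,z,z^{-1}]$. For $X,Y\in\cQ$, an \emph{operator} from $X$ to $Y$ is a right $S$-linear map $X\otimes_AS\to Y\otimes_AS$. We identify the space of operators with $\Hom_A(X,Y)\otimes_AS$ by
$$
(a\otimes\omega)(x\otimes\eta)=(-1)^{|\omega||x|}a(x)\otimes\omega\eta,
$$
so that composition is multiplication with the Koszul sign rule. We abbreviate $\id\otimes\,\omega$ to $\omega$. This operator commutes, in the graded sense, with all others.

The supertrace $\tr:\End_A(X)\to A$ sends the map $x\mapsto p\gamma(x)$, where $p\in X$ and $\gamma\in X^*$, to $(-1)^{|p||\gamma|}\gamma(p)$. It extends to operators by $\tr(a\otimes\omega)=\tr(a)\omega$, and it has the usual properties
\begin{equation}\label{cyclic}
\tr(\alpha\beta)=(-1)^{|\alpha||\beta|}\tr(\beta\alpha),\qquad \tr(\omega\alpha)=\omega\tr(\alpha).
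\end{equation}

A \emph{connection} on $X$ is a $k$-linear map $\n:X\to X\otimes_A\Omega^1_{A/k}$ of degree $-1$ with $\n(xa)=\n(x)a+(-1)^{|x|}x\otimes da$. It extends to $X\otimes_AS$ by the same rule, with $du=dz=0$. A graded free module has a connection that kills a given basis. A summand inherits one by inclusion and projection, so every $X\in\cQ$ has a connection. The \emph{curvature} of $\n$ is the degree $0$ operator
$$
R=u\n^2+[\n,\delta_X].
$$
It is nilpotent, because it raises the degree of forms.

Fix a connection on each object of $\cQ$. For an operator $\alpha$, define operators
$$
\alpha'=[\n,\alpha],\qquad D\alpha=u\alpha'+[\delta,\alpha].
$$
Both constructions are odd derivations with respect to composition, and $\omega'=d\omega$ for $\omega\in S$.

\begin{lem}\label{trace}
For every operator $\alpha$ from $X$ to itself, $\tr(D\alpha)=ud\tr(\alpha)$.
\end{lem}

\begin{proof}
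By \eqref{cyclic}, $\tr[\delta,\alpha]=0$, so we must show that $\tr(\alpha')=d\tr(\alpha)$. Adding a complementary summand, with any connection, and extending $\alpha$ by zero, we may assume that $X$ is free. Two connections differ by an operator, so $\tr(\alpha')$ does not depend on $\n$, again by \eqref{cyclic}. We may therefore assume that $\n$ kills a basis, and that $\alpha=E\otimes\omega$ for a matrix unit $E$. Then $\alpha'=(-1)^{|E|}E\otimes d\omega$. The claim follows, since $\tr(E)$ lies in $k$ and vanishes when $E$ is odd.
\end{proof}

\begin{lem}\label{bianchi}
For every morphism $a$ and every object $X$ of $\cQ$,
$$
D(a')=[R,a]-[\delta,a]'\qquad\text{and}\qquad DR=dh-h_X'.
$$
\end{lem}

\begin{proof}
For odd $x$ and $y$ we have $[x,[x,-]]=[x^2,-]$ and $[x,[y,-]]+[y,[x,-]]=[[x,y],-]$. Hence
$$
D(a')+[\delta,a]'=u[\n,[\n,a]]+[\delta,[\n,a]]+[\n,[\delta,a]]=[R,a].
$$
In the same way,
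$$
DR=u^2[\n,\n^2]+u\bigl([\n^2,\delta]+[\delta,\n^2]\bigr)+[\delta^2,\n]=-(\delta^2)',
$$
and $\delta_X^2=h_X-h$.
\end{proof}

\subsection{Statement of the main theorem}

\begin{thm}[Brown-Walker]\label{main}
Let $k$ be a field of characteristic $0$, let $\cA=(A,h)$ be an essentially smooth $\Z$- or $\Z/2$-graded curved $k$-algebra, and let $\cP=(P,\delta_P)$ be a perfect right $\cA$-module. For every connection $\n$ on $P$, with curvature $R=u\n^2+[\n,\delta_P]$, we have
$$
\epsilon\bigl(ch^{II}_{HN}(\cP)\bigr)=\tr(\exp(-R))\quad\text{in }H_0(\Omega^\bullet_{A/k}[[u]],\,ud+dh).
$$
\end{thm}

\subsection{The resolvent calculation}
On each object $X$, the operator $z+R$ has the inverse
$$
G=\sum_{j\ge0}(-R)^jz^{-j-1},
$$
a finite sum. We need three identities:
\begin{equation}\label{resolvent}
\partial_zG=-G^2,\qquad DG=Gh_X'G-dh\,G^2,\qquad G[R,a]G=aG-Ga.
\end{equation}
The first two follow by applying $\partial_z$ and $D$ to $(z+R)G=\id$ and using Lemma \ref{bianchi}. The third holds because $[R,a]=G^{-1}a-aG^{-1}$.

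\begin{defn}
For $c=a_0[a_1|\cdots|a_n]$, set
$$
w(c)=a_0\,G\,a_1'\,G\cdots a_n'\,G,\qquad \psi(c)=\tr w(c),\qquad \chi(c)=\tr(a_0'\,G\,a_1'\,G\cdots a_n'\,G).
$$
\end{defn}

These are well defined on chains, since $\id'=0$.

\begin{prop}\label{key}
For every chain $c$ of length $n$,
\begin{align}
ud\,\psi(c)&=\psi(bc)+u\chi(c)+dh\,\partial_z\psi(c),\label{bid}\\
\psi(Bc)&=-\partial_z\chi(c).\label{Bid}
\end{align}
\end{prop}

\begin{proof}
By Lemma \ref{trace}, the left side of \eqref{bid} is $\tr Dw(c)$. We expand $Dw(c)$ by the Leibniz rule. The initial segment $a_0Ga_1'\cdots Ga_i'$ has degree $e_i$, so Lemma \ref{bianchi} and \eqref{resolvent} give
\begin{align*}
Dw(c)={}&\bigl(ua_0'+[\delta,a_0]\bigr)\,Ga_1'G\cdots a_n'G\\
&+\sum_{i=1}^n(-1)^{e_{i-1}}\,a_0\cdots G\,\bigl([R,a_i]-[\delta,a_i]'\bigr)\,G\cdots\\
&+\sum_{i=0}^n(-1)^{e_i}\,a_0\cdots\bigl(Gh_{X_{i+1}}'G-dh\,G^2\bigr)\cdots.
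\end{align*}
Here the dots stand for unchanged factors of $w(c)$. In the second line the parenthesis replaces $a_i'$. In the third it replaces the factor $G$ immediately to the right of $a_i'$, or of $a_0$ if $i=0$. We sort the terms into five groups.
\begin{enumerate}
\item The term containing $ua_0'$ has trace $u\chi(c)$.
\item The terms containing some $[\delta,a_i]$ add up to $w(b_1c)$.
\item The terms containing some $h'_{X_{i+1}}$ add up to $w(b_0c)$.
\item In the terms containing $dh$, moving $dh$ to the front cancels the sign $(-1)^{e_i}$. Since $-G^2=\partial_zG$, these terms add up to $dh\,\partial_zw(c)$.
\item The terms containing some $[R,a_i]$ have total trace $\psi(b_2c)$.
\end{enumerate}
Only (5) needs an argument, and it is vacuous if $n=0$. Let $L_i$ and $M_i$ be the products obtained from $w(c)$ by replacing the segment $Ga_i'G$ with $a_iG$ and with $Ga_i$, respectively. By \eqref{resolvent} and the relation $e_i=e_{i-1}+|a_i|-1$, the terms in (5) add up to
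$$
\sum_{i=1}^n(-1)^{e_{i-1}}(L_i-M_i)
=(-1)^{e_0}L_1+\sum_{i=1}^{n-1}(-1)^{e_i}\bigl(L_{i+1}+(-1)^{|a_i|}M_i\bigr)-(-1)^{e_{n-1}}M_n.
$$
These match the three parts of $b_2c$, because
\begin{align*}
L_1&=w(a_0a_1[a_2|\cdots|a_n]),\\
L_{i+1}+(-1)^{|a_i|}M_i&=w(a_0[a_1|\cdots|a_ia_{i+1}|\cdots|a_n]),\\
\tr M_n&=(-1)^{|a_n|e_{n-1}}\psi(a_na_0[a_1|\cdots|a_{n-1}]).
\end{align*}
The second equation is the rule $(a_ia_{i+1})'=a_i'a_{i+1}+(-1)^{|a_i|}a_ia_{i+1}'$, and the third is \eqref{cyclic}. This proves \eqref{bid}.

For \eqref{Bid}, use \eqref{cyclic} to bring $a_0'$ to the front of each summand of $\psi(Bc)$. For $l\ge1$, the $l$-th summand is
$$
(-1)^{p_lq_l}\tr\bigl((Ga_l'\cdots Ga_n'G)(a_0'G\cdots a_{l-1}'G)\bigr)
=\tr\bigl(a_0'G\cdots a_{l-1}'\,G^2\,a_l'\cdots a_n'G\bigr),
$$
since the two parenthesized factors have degrees $q_l$ and $p_l$. For $l=0$ it is $\tr(a_0'G\cdots a_n'G^2)$. Thus each of the $n+1$ factors $G$ in $\chi(c)$ is squared in exactly one summand, and the sum is $-\partial_z\chi(c)$.
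\end{proof}

\subsection{Proof of the main theorem}
Define $\rho:S\to\Omega[u]$ by $\rho(f)=\Res_{z=0}e^zf$. In other words, $\rho$ is $\Omega[u]$-linear, with
$$
\rho(z^{-m-1})=\frac1{m!}\quad\text{and}\quad\rho(z^m)=0\qquad(m\ge0).
$$
It commutes with $d$, and evaluating on powers of $z$ shows that
\begin{equation}\label{parts}
\rho\circ\partial_z=-\rho.
\end{equation}
Put $\phi=\rho\circ\psi$.

\begin{cor}\label{chainmap}
The map $\phi$ extends to a $k[[u]]$-linear chain map
$$
\phi:(\Hoch(\cQ)[[u]],\,b+uB)\longrightarrow(\Omega[[u]],\,ud+dh).
$$
\end{cor}

\begin{proof}
Let $c$ be a chain of length $n$. By \eqref{Bid} and \eqref{parts}, $\phi(Bc)=\rho\chi(c)$. Applying $\rho$ to \eqref{bid} therefore gives
$$
ud\,\phi(c)=\phi(bc)+u\phi(Bc)-dh\,\phi(c),
$$
which is the required identity. Now $\phi(c)$ is a sum of forms of degree at least $n$, so it vanishes for $n\gg0$. Since $b$ and $B$ change length by at most one, both $\phi$ and the identity extend to the product $\Hoch(\cQ)$. They then extend termwise to power series in $u$.
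\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\cP$ and $(A,0)$ are distinct objects of $\cQ$, by passing to an isomorphic copy of $\cP$ if necessary. Construct $\phi$ using the given connection on $P$, the connection $d$ on $A$, and arbitrary connections on the other objects.

On $(A,0)$ we have $R=0$, $G=z^{-1}$ and $a'=da$. Hence
$$
\phi\bigl(\iota_*(a_0[a_1|\cdots|a_n])\bigr)=\rho(z^{-n-1})\,a_0\,da_1\cdots da_n=\epsilon(a_0[a_1|\cdots|a_n]).
$$
On $\cP$ we have
$$
\phi(\id_P)=\rho(\tr G)=\sum_{j\ge0}\frac{\tr((-R)^j)}{j!}=\tr(\exp(-R)).
$$
By Corollary \ref{chainmap}, this form is a cycle and $\phi$ induces a map on homology. Using \eqref{chdef}, we conclude that
\[
\epsilon\bigl(ch^{II}_{HN}(\cP)\bigr)=\phi\bigl(\iota_*ch^{II}_{HN}(\cP)\bigr)=\phi([\id_P])=[\tr(\exp(-R))].\qedhere
\]
\end{proof}

\begin{rem}
The argument uses smoothness only through the vanishing of $\Omega^n_{A/k}$ for $n\gg0$. In particular, it does not use that $\epsilon$ is an isomorphism.
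\end{rem}

\section{Examples}\label{examples}

\begin{ex}
Expanding each $G$ as a geometric series and applying $\rho$ gives
\begin{equation}\label{expanded}
\phi(a_0[a_1|\cdots|a_n])=\sum_{j_0,\dots,j_n\ge0}\frac{(-1)^J}{(n+J)!}\tr\bigl(a_0R^{j_0}a_1'R^{j_1}\cdots a_n'R^{j_n}\bigr),
\end{equation}
where $J=j_0+\cdots+j_n$. This is the affine case of the map of \cite{CKK}. On objects with zero differential we have $R=u\n^2$, and \eqref{expanded} is the map $\tr_\n$ of \cite{BW}. So Corollary \ref{chainmap} also reproves \cite[Theorem 5.19]{BW}, the result to which Appendix B of that paper is devoted.
\end{ex}

\begin{ex}
This example illustrates the Koszul signs. Let $A=k[x,y]$, with $|x|=0$ and $|y|=2$, and let $h=-xy$. Let $P$ be free on generators $v_0,v_1$ of degrees $0$ and $-1$, with $\delta v_0=v_1y$ and $\delta v_1=v_0x$. For the connection that kills $v_0$ and $v_1$,
$$
Rv_0=-v_1\,dy,\qquad Rv_1=v_0\,dx.
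$$
Hence $R^2v_0=-v_0\,dx\,dy$ and $R^2v_1=v_1\,dx\,dy$. Since $\tr(\id_P)=\tr(R)=0$, Theorem \ref{main} gives
$$
\epsilon\bigl(ch^{II}_{HN}(\cP)\bigr)=\tfrac12\tr(R^2)=-dx\,dy.
$$
\end{ex}

\end{document}
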